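\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\tr}{\triangleright}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\title{The stable homology of Hurwitz modules via tethers}
\author{Claude}
\date{Autonomous unpublished manuscript}

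\begin{document}

\begin{abstract}
We give a short proof of the theorem of Landesman and Levy that the homology of
Hurwitz modules stabilizes. It applies to all finite Hurwitz modules and gives an
explicit range. We also compute the stable value. Their formula for this value
fails for a rack with eleven elements. We prove a corrected formula, which agrees
with theirs in all the cases used in their applications.
\end{abstract}

\maketitle
\tablecontents

\section{Introduction}

Hurwitz spaces parameterize branched covers of a disc with prescribed local
monodromy, and Hurwitz modules are their analogs over a punctured surface of any
genus. The main result of Landesman and Levy \cite{LL25b} has two parts: the
homology of a Hurwitz module stabilizes as the number of branch points of one type
grows, and its stable value is the homology of a smaller Hurwitz module. Their
proof combines scanning models for bar constructions, descent for module spectra,
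and a series of explicit nullhomotopies, and it builds on \cite{LL24,LL25a}.

In this paper we treat both parts directly, using arcs in the surface. Besides
textbook topology and algebra, the only input is the connectivity of the classical
arc complex. We prove the first part in a stronger form in
Theorem~\ref{thm:stability}. The second part is false in the generality in which
it is stated, by Proposition~\ref{prop:counterexample}. We prove a corrected
statement, in the same generality, in Theorem~\ref{thm:value}. References to
\cite{LL25b} are to the arXiv version of October 2025.

\subsection{Homological stability results}

We first recall the objects studied in \cite{LL25b}.

\begin{definition}\label{def:module}
A \emph{rack} is a set $c$ with an operation $\tr$ such that each map $x\tr(-)$ is
an automorphism of $(c,\tr)$. The half twists $(x,y)\mapsto(y,y\tr x)$ then define
an action of the braid group $B_n$ on $c^n$.

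Let $\Sigma$ be an oriented surface of genus $g$ with $f$ punctures and one
boundary circle, and let $B_n^\Sigma:=\pi_1\Conf_n(\Sigma)$. Placing $j$ of the
points in a collar of a fixed interval $I\subset\partial\Sigma$ gives a map
$B_j\times B_{n-j}^\Sigma\to B_n^\Sigma$. A \emph{finite Hurwitz module} $S$ over
a finite rack $c$ consists of a finite set $T_0$ and actions of $B_n^\Sigma$ on
$T_n:=c^n\times T_0$, such that $B_j\times B_{n-j}^\Sigma$ acts on
$c^j\times T_{n-j}$ factor by factor. We write $\Hur^{c,S}$ for the resulting
covering space of $\coprod_n\Conf_n(\Sigma)$. When $\Sigma$ is a disc and $T_0$ is
a point, this is the Hurwitz space $\Hur^c$.
\end{definition}

\begin{notation}\label{not:main}
The \emph{$S$-components} $c_1,\dots,c_\upsilon$ are the minimal nonempty subsets
$z\subset c$ such that $z$ is stable under every $x\tr(-)$ and $z\times T_0$ is
stable under $B_1^\Sigma$. A \emph{subset} of $(c,S)$ is a subrack $c'\subset c$
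together with a subset $T_0'\subset T_0$ such that every $(c')^n\times T_0'$ is
stable under $B_n^\Sigma$. We let $\CHur^{c,S}$ be the union of the components of
$\Hur^{c,S}$ which lie in no proper subset. A subscript $n_1,\dots,n_\upsilon$
selects the components with $n_j$ labels in $c_j$.

Put $m:=|c_1|$, and choose $N\geq1$ so that $(x\tr(-))^N$ is the identity on $c_1$
for every $x\in c_1$. Our stable range is
\begin{equation}\label{eq:range}
 n_1\geq(2mN+2)(i+m+1).
\end{equation}
\end{notation}

\begin{theorem}\label{thm:stability}
Let $S$ be a finite Hurwitz module over a finite rack $c$, and let $x\in c_1$. In
the range \eqref{eq:range}, adding a point labeled $x$ induces an isomorphism
\[
 H_i(\CHur^{c,S}_{n_1,n_2,\dots,n_\upsilon};\ZZ)\longrightarrow
 H_i(\CHur^{c,S}_{n_1+1,n_2,\dots,n_\upsilon};\ZZ).
\]
\end{theorem}

The proof is in \S\ref{ss:stability-proof}.

\begin{remark}
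Since one may take $N=m!$, this implies \cite[Theorem 1.4.8]{LL25b}. That theorem
also assumes $S$ is \emph{bijective}, which requires in particular that for
$\gamma\in B_1^\Sigma$ and $t\in T_0$, the first coordinate of $\gamma(x,t)$ be a
bijective function of $x$. This can fail in natural examples. If $\Sigma$ is a
once punctured disc and $c=T_0$ is the set of transpositions in $S_3$, then a loop
around the puncture acts by $(x,t)\mapsto(t,t\tr x)$.
\end{remark}

\subsection{The stable value}

The stable value is expressed in terms of a quotient of $S$.

\begin{definition}\label{def:quotient}
For a subset $b\subset c$, let $G^b_c$ be the group of permutations of $c$
generated by the maps $x\tr(-)$ with $x\in b$. Let $\bar c=c/c_1$ be the rack of
$G^{c_1}_c$-orbits. Being \emph{linked} is the equivalence relation on $T_0$
generated by the pairs $t,t'$ for which $(w,t)$ and $(w',t')$ lie in one braid
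orbit, for some $w,w'\in c_1^n$.

A \emph{quotient of $S$ by $c_1$} is a Hurwitz module $\bar S$ over $\bar c$ with a
surjection $T_0\to\bar T_0$, such that the maps $T_n\to\bar T_n$ are equivariant
and any two elements of a fiber of $T_0\to\bar T_0$ are linked. We let
$k\subset\QQ$ be the ring obtained from $\ZZ$ by inverting $|G^{c_1}_c|$ and the
cardinalities of these fibers.
\end{definition}

The module $S/c_1$ of \cite[Definition 2.3.2]{LL25b} is by definition such a
quotient.

\begin{notation}
Let $Z$ be a component of $\CHur^{c,S}_{n_1,\dots,n_\upsilon}$, and let $\bar Z$ be
its image in $\Hur^{\bar c,\bar S}$. Forgetting the points labeled in $c_1$ gives a
fiber bundle $Z\to\Conf_{n_2+\dots+n_\upsilon}(\Sigma)$. We let $Z^\flat$ be the
finite cover of the base corresponding to the image of $\pi_1Z$, so that
$Z\to Z^\flat$ has connected fibers. We define $\bar Z^\flat$ in the same way.
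\end{notation}

\begin{theorem}\label{thm:value}
Let $S$ be a finite Hurwitz module over a finite rack $c$, and let $\bar S$ be a
quotient of $S$ by $c_1$. In the range \eqref{eq:range}, for every component $Z$ of
$\CHur^{c,S}_{n_1,\dots,n_\upsilon}$, the map
\[
 H_i(Z;k)\longrightarrow H_i(\bar Z\times_{\bar Z^\flat}Z^\flat;k)
\]
is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor:value}
In this range, $H_i(Z;k)\to H_i(\bar Z;k)$ is an isomorphism whenever
$Z^\flat=\bar Z^\flat$. This equality holds if
\begin{enumerate}
\item $c=c_1$, or
\item $\Hur^{c,S}=\Hur^c$ and $G^{c_1}_c=G^c_c$.
\end{enumerate}
\end{corollary}

We prove these in \S\ref{ss:value-proof} and \S\ref{ss:cor-proof}. Theorems 1.4.6
and 1.4.9 of \cite{LL25b} assert that $Z\to\bar Z$ is always a homology isomorphism
in a stable range, after inverting finitely many primes. The next result, proved in
\S\ref{s:counterexample}, shows that the cover $Z^\flat\to\bar Z^\flat$ cannot be
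omitted.

\begin{proposition}\label{prop:counterexample}
There is a rack $c=c_1\sqcup c_2\sqcup c_3$ with eleven elements such that, for all
$n_1\geq4$, the space $\CHur^c_{n_1,2,1}$ is nonempty and each of its components $Z$
satisfies $\dim H_1(Z;\QQ)>\dim H_1(\bar Z;\QQ)$.
\end{proposition}

\begin{remark}
The applications in \cite{LL25b} use only the cases in Corollary~\ref{cor:value}.
The one to Selmer groups uses (1), and those to Bhargava's conjecture and
representation stability use (2). We also invert no additional primes. For Hurwitz
spaces, $k$ is the ring of \cite[Theorem 1.4.6]{LL25b}. For Hurwitz modules, the
cardinalities of the fibers of $T_0\to\bar T_0$ are also inverted there; see
\cite[Notation 7.3.7]{LL25b}.
\end{remark}

\subsection{Summary of the proofs}

Write $s_x$ for the map adding a point labeled $x$. The main new step is that, for
$x,y\in c_1$ and $M$ sufficiently divisible, $s_x^M-s_y^M$ acts nilpotently on the
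homology of a component of $\CHur^{c,S}$. A cluster of $M$ points labeled $x$ can
travel along an arc without changing anything else, and it returns with a new
label. It can only be blocked by a point on the arc. This is a codimension one
condition, so the two stabilizations agree modulo a finite filtration. An arc
complex argument shows that the Koszul complex on the operators $s_x^N$ is acyclic
in a linear range, and nilpotence lets us discard all but one of them.

For the stable value, we fix the points not labeled in $c_1$ and cut the remaining
surface into a disc. The resulting spectral sequence has a covering space of a
product of rack spaces as its base, and these can be compared by a transfer
argument.

\begin{remark}
Several ingredients come from earlier work. The arc complex spectral sequence for
Hurwitz spaces, and the pigeonhole argument used with it, are due to Ellenberg,
Venkatesh and Westerland \cite{EVW}. Bianchi and Miller \cite{BM} used all the
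operators $s_x^N$ at once, and showed that they agree stably under a hypothesis on
the boundary monodromy. The plan of bounding a Koszul complex and then removing its
variables one at a time is from \cite{LL25a}; our nilpotence statement replaces the
bar constructions and descent used there and in \cite{LL25b}. In homological degree
zero, relabeling a cluster is part of the Conway--Parker argument
\cite[Appendix]{FV}.

Cutting along arcs is standard for configuration spaces, and related decompositions
appear in \cite{EL,LL25b}. Rack spaces, and the triviality of their deck
transformations on homology, come from \cite{FRS}. The averaging argument in
\S\ref{s:rack} is that of \cite{EG}. The use of rack spaces to compute stable
homology follows \cite{RW}, and Proposition~\ref{prop:disc}, which we reprove, is
known from \cite{RW,LL25a}. For the rational homology of Hurwitz spaces, Ma
\cite{Ma} obtains much sharper ranges than \eqref{eq:range}, taking stability as an
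input.
\end{remark}

\subsection{Outline}

In \S\ref{s:tethers} we describe Hurwitz modules in terms of arcs. We bound the
Koszul complex in \S\ref{s:koszul} and prove stability in \S\ref{s:stability}.
After comparing rack spaces in \S\ref{s:rack}, we find the stable value in
\S\ref{s:value}. The counterexample is in \S\ref{s:counterexample}, and can be read
independently.

\section{Tethers in Hurwitz modules}\label{s:tethers}

This section sets up the rules for adding and removing points along arcs, records
two standard resolutions, and determines how labels change along a loop.

Throughout, $S$ is a finite Hurwitz module over $c$, and $b$ is a union of
$S$-components. We call the points of $\Hur^{c,S}$ \emph{states}. Over the base
configuration we write them as words $x_1\cdots x_nt$. For $w,w'\in c^j$, we write
$w\sim w'$ if they lie in the same $B_j$-orbit. The points of a state which are
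labeled in $b$ are its \emph{$b$-points}, and their number is its \emph{weight}.

\subsection{Labels and stabilization maps}

We draw $I$ as a vertical left edge of $\Sigma$. We choose the upward direction so
that, in the half twist $xy\mapsto y(y\tr x)$, the point $y$ passes above $x$.

\begin{definition}
A \emph{tether} for a configuration $A$ is an embedded arc from $I$ to a point of
$A$, with interior disjoint from $A\cup\partial\Sigma$. Disjoint tethers are ordered
by the heights of their starting points. Given a state $\xi$ over $A$ and a tether
$a$ ending at $P$, slide $P$ along $a$ into a collar of $I$ containing no other
point. By Definition~\ref{def:module}, the result splits into a \emph{label}
$\xi(a)\in c$ and a state $\xi-a$ over $A-P$.
\end{definition}

\begin{lemma}\label{lem:tether}
The map $\xi\mapsto(\xi(a),\xi-a)$ is a bijection, compatible with isotopies. If
$a'$ is disjoint from $a$ and below it, then
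\[
 (\xi-a)-a'=(\xi-a')-a,\qquad(\xi-a')(a)=\xi(a),\qquad(\xi-a)(a')=\xi(a)\tr\xi(a').
\]
\end{lemma}

\begin{proof}
The first claim is the decomposition $T_n=c\times T_{n-1}$. For the second, slide
both endpoints into the collar. Then $\xi=xy\eta$, where $a'$ runs straight to $x$
and $a$ passes above $x$ to reach $y$. So $\xi(a')=x$ and $\xi-a'=y\eta$. Sliding
along $a$ gives $y(y\tr x)\eta$, so $\xi(a)=y$ and $\xi-a=(y\tr x)\eta$.
\end{proof}

By induction, disjoint tethers $a_1<\dots<a_p$ \emph{present} a state $\xi$ as
$w\eta$, where $w=\xi(a_1)\cdots\xi(a_p)$ and $\eta=\xi-a_1-\dots-a_p$. Each pair
$(w,\eta)$ arises from exactly one $\xi$.

\begin{construction}\label{con:stab}
A \emph{lane} is a closed subinterval of $I$. Given a lane and a word $w$, define
$s_w\colon\Hur^{c,S}\to\Hur^{c,S}$ as follows. Push all points out of a small half
disc based on the lane, by an isotopy of embeddings supported in a slightly larger
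one. Then insert points whose standard tethers in the small half disc present the
new state as $w$ followed by the old state.

The homotopy class of $s_w$ does not depend on the lane. There are homotopies
$s_ws_{w'}\simeq s_{ww'}$, and $s_w\simeq s_{w'}$ when $w\sim w'$, supported in the
larger half disc. Suppose $w$ is inserted in a higher lane than $w'$, and acts
trivially on the letters of $w'$. Then $s_w$ and $s_{w'}$ commute strictly, by
Lemma~\ref{lem:tether}. By uniqueness of lifts, $s_w$ also commutes with the above
homotopies in the lower lane.
\end{construction}

\subsection{Two resolutions}

Let $X$ be a union of components of $\Hur^{c,S}$, and fix a lane $I_0$ at the bottom
of $I$. For $p\geq0$, let $X^{(p)}\to X$ be the covering space which records an
isotopy class of $p$ disjoint tethers from $I_0$ to $b$-points. For $v\in b^p$, put
$X:v=\{\xi\mid v\xi\in X\}$. The group $B_n^\Sigma$ is transitive on systems of $p$
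tethers, with stabilizer $B_{n-p}^\Sigma$. Hence the maps $s_v$ in the lane $I_0$
give a homotopy equivalence
\begin{equation}\label{eq:tethered}
 \coprod_{v\in b^p}(X:v)\xrightarrow{\ \simeq\ }X^{(p)}.
\end{equation}

\begin{theorem}[{\cite[Proposition 7.2]{HW}; \cite[Theorem 2.48]{Dam},
\cite[Proposition 3.2]{HV}}]\label{thm:arcs}
Fix $n\geq1$ interior points in a connected, possibly punctured, surface, and an
interval in its boundary. The complex whose $(p-1)$-simplices are the isotopy
classes of $p$ disjoint tethers is $(n-2)$-connected. If the surface is a disc, it
is contractible.
\end{theorem}

The second resolution comes from cutting. Let $J$ be a finite union of disjoint,
properly embedded arcs in $\Sigma$, with ends on the boundary or at punctures.
Order and orient the arcs, and call the two sides of each $+$ and $-$. For a
covering space $X$ of $\coprod_n\Conf_n(\Sigma)$, let $X[p]$ be the locus with
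exactly $p$ points on $J$. Let $\partial_j^\pm\colon X[p]\to X[p-1]$ push the $j$th
of these points slightly to the indicated side.

\begin{lemma}\label{lem:cut}
There is a spectral sequence $E^1_{p,q}=H_q(X[p])\Rightarrow H_{p+q}(X)$ with
$d^1=\sum_j(-1)^{j-1}(\partial_j^+-\partial_j^-)$. It is natural for maps of covers
and for stabilization maps supported away from $J$.
\end{lemma}

\begin{proof}
Filter $X$ by the open sets $V_p$ where at most $p$ points lie on $J$. Then $X[p]$
is a closed submanifold of $V_p$ of codimension $p$. Moving the $p$ points across
$J$ trivializes its normal bundle, so $H_{p+q}(V_p,V_{p-1})\cong H_q(X[p])$. The
faces of the normal cube are the maps $\partial_j^\pm$. The maps in the statement
preserve the strata and the normal coordinates.
\end{proof}

\subsection{Monodromy}

An \emph{arch} for $A$ is an embedded arc $\gamma$ in $\Sigma-A$ with both ends on
$I$, oriented from the lower end to the upper end. Arches generate
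$\pi_1(\Sigma-A,I)$. A new point on $\gamma$ divides it into a lower tether $a'$ and
an upper tether $a$. For a state $\xi$ over $A$, define $\rho^\gamma_\xi\colon c\to c$
by
\[
 \rho_\xi^\gamma(\zeta(a'))=\zeta(a)\qquad\text{whenever }\zeta-a'=\xi.
\]
In the next two proofs we use $M$ parallel copies of $\gamma$, with one new point on
each. The copies are nested, so their halves are ordered as
$a_M'<\dots<a_1'<a_1<\dots<a_M$. We write $n=|A|$.

\begin{lemma}\label{lem:bijective}
The map $\rho^\gamma_\xi$ is a permutation of $c$. Equivalently,
$\zeta\mapsto(\zeta(a),\zeta-a')$ is a bijection.
\end{lemma}

\begin{proof}
There are $|c|^M$ states $\eta$ with $\eta-a_1'-\dots-a_M'=\xi$. Removing the $a_l'$
with $l\neq j$ does not change the label of $a_j$, so $\eta(a_j)$ lies in the image
of $\rho^\gamma_\xi$. Presenting $\eta$ by the upper tethers gives
$|c|^M\leq|\operatorname{im}\rho^\gamma_\xi|^M\,|T_n|$. Now let $M\to\infty$.
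\end{proof}

Fix a nowhere vanishing vector field on $\Sigma$, horizontal near $I$. A
\emph{cluster} is a short row of $M$ points lined up along it. Carrying a cluster
around loops gives an action of $\pi_1(\Sigma-A,I)$ on the states $w\xi$, where
$w\in c^M$ and $\xi$ lies over $A$.

\begin{lemma}\label{lem:cluster}
Suppose $|T_n|!$ divides $M$, and let $y=\rho^\gamma_\xi(x)$. If $w\sim x^M$, then
$\gamma$ carries $w\xi$ to $w'\xi$ for some $w'\sim y^M$.
\end{lemma}

\begin{proof}
Carrying a cluster along $\gamma$ commutes with braids inside the cluster. Up to
such a braid, it moves the points along the $M$ parallel arches. So let $\eta$ be
the state which the upper tethers present as $y^M\xi$. It suffices to show that the
lower tethers present $\eta$ as $x_M\cdots x_1\xi$ with $x_M\cdots x_1\sim x^M$.

Let $\tau$ be the operation on states over $A$ which inserts a point labeled $y$
along $a$ and removes it along $a'$. It is a permutation by
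Lemma~\ref{lem:bijective}. Put
\[
 \xi_j:=\eta-a_1-\dots-a_j-a_{j+1}'-\dots-a_M'.
\]
The tethers $a_1,\dots,a_{j-1},a'_{j+1},\dots,a'_M$ lie below $a_j$, so after
removing them $a_j$ still has label $y$. Therefore $\xi_{j-1}=\tau\xi_j$, and
$\xi_0=\tau^M\xi=\xi$.

Next remove from $\eta$ all the $a'_l$ with $l\neq j$. The result has label $y$ on
$a_j$, and removing $a_j'$ from it leaves $\xi_0=\xi$. Hence it has label $x$ on
$a_j'$. By Lemma~\ref{lem:tether}, this says that
$x_1\tr(\cdots(x_{j-1}\tr x_j))=x$. So
$x_jx_{j-1}\cdots x_1\sim x_{j-1}\cdots x_1x$, and we conclude by induction on $j$.
\end{proof}

Put $\iota(x):=x\tr x$. The element $\iota(x)$ acts on $c$ as $x$ does, so $\iota$
is a permutation and each of its orbits is a subrack. Also
$xx\sim x\,\iota(x)\sim\iota(x)\iota(x)$. Thus, for $M\geq2$, we have $x^M\sim y^M$
exactly when $x$ and $y$ lie in the same $\iota$-orbit.

\begin{definition}
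A state $\xi$ \emph{preserves} an $\iota$-stable subset $b'\subset b$ if
$\rho^\gamma_\xi(b')=b'$ for every arch $\gamma$. It is \emph{transitive} if it
preserves only $\emptyset$ and $b$. These properties are invariant under isotopy, so
they depend only on the component of $\xi$.
\end{definition}

\begin{lemma}\label{lem:transitive}
\begin{enumerate}
\item A state $x\xi$ preserves $b'$ if and only if $x\tr b'=b'$ and $\xi$ preserves
$b'$.
\item If $b$ is a single $S$-component, every state in $\CHur^{c,S}$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M\geq2$ as in Lemma~\ref{lem:cluster}. A state preserves $b'$ exactly when the
fundamental group of the complement of its configuration preserves the set of words
equivalent to $y^M$ for some $y\in b'$. So the condition can be tested on a
generating set of arches. For $x\xi$, let $a_0$ be the tether of $x$. Take the small
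arch around $a_0$, together with arches which are disjoint from $a_0$ and have both
ends above it. By Lemma~\ref{lem:tether}, the first acts by $x\tr(-)$ and the others
act as they do for $\xi$. This proves (1).

By (1), the words preserving $b'$ form sets $(c')^n\times T_0'$. These sets are
stable under braids, so they form a subset of $(c,S)$. If this subset meets
$\CHur^{c,S}$, it is everything. Then $b'$ is stable under every $x\tr(-)$, and
$b'\times T_0$ is stable under the arches, which generate $B_1^\Sigma$. Hence $b'$
is empty or equal to $b$.
\end{proof}

\section{Vanishing for a Koszul complex}\label{s:koszul}

We now show that the Koszul complex on the operators $s_x^N$ is acyclic in a linear
range. This step determines the constants in \eqref{eq:range}, and it does not use
transitivity. From here on, $m=|b|$, and $(x\tr(-))^N$ is the identity on $b$ for
all $x\in b$.

\subsection{Saturated families}

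\begin{definition}
A union of components $X\subset\Hur^{c,S}$ is \emph{saturated} if, for all $x\in b$,
we have $\xi\in X\Rightarrow x\xi\in X$ and $xx\xi\in X\Rightarrow x\xi\in X$.
\end{definition}

The space $\CHur^{c,S}$ is saturated by its definition. The union of all transitive
components is saturated by Lemma~\ref{lem:transitive}(1). If $X$ is saturated, so is
$X:v$ for any word $v$ in $b$, because for each $x\in b$ there is $x'\in b$ with
$vx\sim x'v$.

\begin{notation}
Choose disjoint lanes above $I_0$, one for each $x\in b$, and let $u_x$ be $s_{x^N}$
in the lane of $x$. These maps commute strictly. For $X$ saturated and
$b'\subset b$, define the Koszul complex
\[
 \Kos_{b'}(X):=C_*(X;\ZZ)\otimes\Lambda(e_x:x\in b'),\qquad de_x=u_x,
\]
where $e_x$ has degree $1$ and weight $N$. A subscript $n$ denotes the part of
weight $n$. For a word $v$ in $b$, the map $s_v$ in the lane $I_0$ induces a map
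$\Kos_{b'}(X:v)\to\Kos_{b'}(X)$. The homotopies of Construction~\ref{con:stab}
induce chain homotopies between such maps.
\end{notation}

\begin{lemma}\label{lem:exterior}
The $\ZZ[u_x:x\in b]$-module $H_*\Kos_{b'}(X)$ has a filtration with $|b'|+1$ steps.
Its graded pieces are subquotients of finite sums of copies of $H_*(X)$, and they
are killed by $u_y$ for $y\in b'$. The map $s_{y^N}$ in the lane $I_0$ preserves the
filtration and acts as $u_y$ on the graded pieces.
\end{lemma}

\begin{proof}
Filter by exterior degree. The $E^1$ page is the Koszul complex of the module
$H_*(X)$, on which $s_{y^N}=u_y$. Its homology is killed by $u_y$ for $y\in b'$.
\end{proof}

\subsection{The vanishing range}

\begin{proposition}\label{prop:koszul}
Let $d_i:=(2mN+2)(i+1)+mN$. If $X$ is saturated, then $H_i\Kos_b(X)_n=0$ for
$n\geq d_i$.
\end{proposition}

\begin{proof}
We induct on $i$, treating all saturated $X$ at once. The alternating sum of the
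maps forgetting a tether makes $p\mapsto C_*(X^{(p)})$, for $p\geq0$, a double
complex. Apply Theorem~\ref{thm:arcs} over each state, regarding the points not
labeled in $b$ as punctures. It shows that in weight $n$ the total complex has no
homology below degree $n$. The $u_x$ act on this double complex, compatibly with
\eqref{eq:tethered}. Passing to Koszul complexes, we get a spectral sequence
\[
 E^1_{p,q}=\bigoplus_{v\in b^p}H_q\Kos_b(X:v)_{n-p}
\]
which converges to zero in total degrees below $n-mN$.

Suppose $n\geq d_{i-1}+2$. Then $i<n-mN$, and by induction $E^1_{p,i+1-p}=0$ for
$p\geq2$. So $d^1\colon E^1_{1,i}\to E^1_{0,i}$ is onto. If $n\geq d_i$, we can apply
this in each of the weights $n,n-1,\dots,n-2mN$. We find that $H_i\Kos_b(X)_n$ is
spanned by the images of the maps
\[
 s_v\colon H_i\Kos_b(X:v)\to H_i\Kos_b(X),\qquad v\in b^{2mN+1}.
\]

We claim these maps vanish. A word of length greater than $mN$ contains some letter
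$y$ at least $N+1$ times. Moving those letters to the right, above the others, puts
the word in the form $v''y\,y^N$. By saturation, $X:v''y\,y^N=X:v''y$. Doing this
$m+1$ times gives
\[
 v\sim v'\,y_1^N\cdots y_{m+1}^N\qquad\text{with}\qquad X:v=X:v'.
\]
Thus $s_v$ factors through the endomorphism $s_{y_1^N}\cdots s_{y_{m+1}^N}$ of
$H_i\Kos_b(X:v)$. This endomorphism is zero by Lemma~\ref{lem:exterior}.
\end{proof}

\section{Proving homological stability}\label{s:stability}

To pass from the Koszul complex to a single stabilization map, we show that on
transitive components, suitable powers of the $u_x$ agree up to nilpotent operators.

\subsection{Comparing stabilization maps}

\begin{proposition}\label{prop:nilpotent}
Let $Z$ be a transitive component with $n$ points in all, and let $M\geq2$ be
divisible by $|c|!$ and $|T_n|!$. For $x,y\in b$ and $i\geq0$, some power of
$s_x^M-s_y^M$ kills $H_i(Z)\subset H_i(\Hur^{c,S})$.
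\end{proposition}

\begin{proof}
The operators $s_x^M$ commute on homology, so the conclusion defines an equivalence
relation on $b$. Its classes are $\iota$-stable. By transitivity, we may therefore
assume $y=\rho^\gamma_\xi(x)$, where $\xi\in Z$ lies over the base configuration
$A$. Put $w=x^M$. By Lemma~\ref{lem:cluster}, $\gamma$ carries $w\xi$ to $w'\xi$ with
$w'\sim y^M$.

We first separate the added clusters from $Z$. Let $W\subset c^M$ be the set of words
equivalent to the $M$th power of a letter, and let $O\subset T_n$ be the orbit of
$\xi$. Let $\Conf_{j,n}$ be the space of configurations of $j$ heavy points and $n$
ordinary points in $\Sigma$. Replacing each heavy point by a cluster maps it to
$\Conf_{jM+n}(\Sigma)$, so its fundamental group acts on $T_{jM+n}$. This group has
three kinds of generators, and each preserves $W^j\times O$:
\begin{itemize}
\item Elements of $B_n^\Sigma$ act only on $O$.
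\item Half twists of heavy points transpose factors of $W^j$, because words in $W$
act trivially on $c$.
\item Arches in $\Sigma-A$, traversed by the last heavy point, change only the last
factor of $W^j$, by Lemma~\ref{lem:cluster}.
\end{itemize}
So $W^j\times O$ defines a cover $P_j$ of $\Conf_{j,n}$, with a map to $\Hur^{c,S}$
and a fiber bundle $P_j\to Z$. We have $P_0=Z$. The fiber $F_j$ over $\xi$ is the
space of $j$ distinct points of $\Sigma-A$, each with a lift to a fixed cover of
$\Sigma-A$ with fiber $W$. Inserting a heavy point labeled $w$, closer to $I$ than
any other point, gives a map $P_j\to P_{j+1}$ over $Z$. It lifts $s_w$ up to
homotopy, and we also call it $s_w$. The same applies to $w'$. Put
$\delta:=s_w-s_{w'}$.

We next show that $\delta^{q+1}$ kills $H_q(F)$, where $F=\coprod_jF_j$. Apply
Lemma~\ref{lem:cut} to $F$, with $J=\gamma$. Realize $s_w$ in a lane below both ends
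of $\gamma$, and $s_{w'}$ in a lane above both ends. These two maps are homotopic on
each stratum $F[p]$. Indeed, move the new point up along $I$, then along the outer
side of $\gamma$, and then up along $I$ again. Throughout, keep it off $\gamma$, but
closer to $I\cup\gamma$ than every other point not on $\gamma$. This changes its
label from $w$ to $w'$. Hence $\delta$ vanishes on $E^1$, and so it lowers the
filtration on $H_q(F)$, which has $q+1$ steps.

Since $Z$ is connected, $\delta^{i+1}$ now vanishes on the local systems
$\mathcal H_q(F_j)$ for $q\leq i$. It therefore lowers the Serre filtration on
$H_i(\coprod_jP_j)$, which has $i+1$ steps. So $\delta^{(i+1)^2}$ kills
$H_i(P_0)=H_i(Z)$. Mapping to $\Hur^{c,S}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}\label{ss:stability-proof}

By Lemma~\ref{lem:transitive}(2), Theorem~\ref{thm:stability} is the case $b=c_1$,
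$X=\CHur^{c,S}$ of the following statement.

\begin{theorem}\label{thm:general}
Suppose $X$ is saturated and all its states are transitive. For $x\in b$, the map
$s_x\colon H_i(X)_n\to H_i(X)_{n+1}$ is an isomorphism when $n\geq(2mN+2)(i+m+1)$.
\end{theorem}

\begin{proof}
Let $x\in b'\subset b$ and $j=|b-b'|$. We show by induction on $j$ that
\[
 H_i\Kos_{b'}(X)_n=0\qquad\text{for }n\geq d_{i+j}-jN.
\]
The case $j=0$ is Proposition~\ref{prop:koszul}. If $j>0$, choose $y\in b-b'$. The
exact sequence
\[
 H_{i+1}\Kos_{b'\cup\{y\}}(X)_{n+N}\longrightarrow H_i\Kos_{b'}(X)_n
 \xrightarrow{\ u_y\ }H_i\Kos_{b'}(X)_{n+N}
\]
shows that $u_y$ is injective in all weights $n\geq d_{i+j}-jN$. By
Proposition~\ref{prop:nilpotent}, each class in $H_*(X)$ is killed by a power of
$u_x^e-u_y^e$ for some $e\geq1$. So $u_y$ is locally nilpotent on every subquotient
of a sum of copies of $H_*(X)$ which is killed by $u_x$. By
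Lemma~\ref{lem:exterior}, it is locally nilpotent on $H_*\Kos_{b'}(X)$. Together
with injectivity, this gives the claimed vanishing.

Now take $b'=\{x\}$. The vanishing in degrees $i$ and $i+1$ shows that $u_x=s_x^N$
is bijective on $H_i(X)_n$ for all $n\geq d_{i+m}-mN=(2mN+2)(i+m+1)$. In these
weights $s_x$ is injective. It is then also surjective, because
$s_x^N=s_x^{N-1}\circ s_x$ is surjective and $s_x^{N-1}$ is injective.
\end{proof}

\section{Rack spaces}\label{s:rack}

This section contains the algebra needed for the stable value. Let $b$ be a finite
rack, let $G=G^b_b$, and let $\bar b=b/G$, which is a trivial rack. Homology has
coefficients in a ring $k\subset\QQ$ in which $|G|$ is invertible.

\subsection{Defining the complexes}

Let $U$ be the group generated by $b$ with relations $xy=y(y\tr x)$. It acts on $b$
on the left by $x\cdot y:=x\tr^{-1}y$, and $hyh^{-1}=h\cdot y$ in $U$ for all
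$h\in U$. So the kernel of $U\to G$ is central. The abelianization of $U$ is
$\bar U=\ZZ^{\bar b}$. Schur's theorem \cite[10.1.4]{Rob} says that if the center of
a group has finite index $e$, then the commutator subgroup is finite, of exponent
dividing $e$. Hence $K:=\ker(U\to\bar U)$ is finite, and its order is invertible in
$k$.

The \emph{rack space} $R$ has one $p$-cube for each element of $b^p$, and its
$2$-skeleton is the presentation complex of $U$. Its universal cover $\widetilde R$
has cubes $b^p\times U$, with faces
\begin{equation}\label{eq:faces}
\begin{aligned}
 \partial_j^-(x_1,\dots,x_p;h)&=(x_1,\dots,x_{j-1},x_{j+1},\dots,x_p;h),\\
 \partial_j^+(x_1,\dots,x_p;h)&=(x_1,\dots,x_{j-1},x_j\cdot x_{j+1},\dots,
 x_j\cdot x_p;x_jh).
\end{aligned}
\end{equation}
For a left $k[U]$-module $V$, the same formulas define a complex
$C(V)=\bigoplus_pk[b]^{\otimes p}\otimes V$ with differential
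$\sum_j(-1)^{j-1}(\partial_j^+-\partial_j^-)$. We write $\bar R$ for the rack space
of $\bar b$, and $\widehat R$ for the universal cover of $\bar R$.

\subsection{Comparing covers}

\begin{lemma}\label{lem:rack}
Deck transformations act trivially on the homology of $\widetilde R$, and on the
homology of every connected cover of $\bar R^r$. The map
$\widetilde R\to\widehat R$ is a homology isomorphism.
\end{lemma}

\begin{proof}
For $y\in b$, the map
\[
 (x_1,\dots,x_p;h)\longmapsto(-1)^p(x_1,\dots,x_p,h\cdot y;h)
\]
is a chain homotopy between the identity and the deck transformation $h\mapsto hy$.
For the trivial rack $\bar b$ it commutes with all deck transformations. Applied in
any one factor of $\widehat R^r$, it therefore descends to every connected cover of
$\bar R^r$. This proves the first claim.

We next show, following \cite{EG}, that $R\to\bar R$ is a homology isomorphism. The
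homotopy above is also defined on $C(k[G])$. So if $e\in k[G]$ is the averaging
idempotent, then $C(k[G])(1-e)$ is an acyclic, bounded below complex of projective
$k[G]$-modules, and hence is contractible. Write $k[b]=V_0\oplus V_1$, with
$V_0=e\,k[b]\cong k[\bar b]$ and $V_1=(1-e)k[b]$. Then
$C(V_1)=C(k[G])(1-e)\otimes_{k[G]}V_1$ is acyclic. The kernel of the surjection
$C_*(R)\to C_*(\bar R)$ is
\[
 \bigoplus_{p,j\geq0}k[b]^{\otimes p}\otimes V_1\otimes V_0^{\otimes j}.
\]
The two faces at each of the last $j+1$ positions cancel, since $V_0$ is invariant.
So this kernel is a sum of shifts of $C(V_1)$, and is acyclic.

Finally, $\widetilde R\to\widetilde R/K$ is a homology isomorphism, by transfer and
the first claim. Let $Q$ be the cone of $C_*(\widetilde R/K)\to C_*(\widehat R)$. It
is a complex of free $k[\bar U]$-modules, and we have just shown that
$Q\otimes_{k[\bar U]}k$ is acyclic. If $H$ were its lowest nonzero homology group, we
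would have $H=\mathfrak aH$, where $\mathfrak a$ is the augmentation ideal. But
$\bar U$ acts trivially on the homology of the source and of the target, so
$\mathfrak a^2H=0$. Hence $Q$ is acyclic.
\end{proof}

\begin{corollary}\label{cor:covers}
Let $L\subset U^r$ be a subgroup with image $\bar L\subset\bar U^r$. Suppose
$\bar L\subset L'\subset\bar U^r$, with $[L':\bar L]$ finite and invertible in $k$.
Then $\widetilde R^r/L\to\widehat R^r/L'$ is a homology isomorphism.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rack}, the K\"unneth formula and transfer, the map
$\widetilde R^r/(L\cap K^r)\to\widehat R^r$ is a homology isomorphism. It remains one
after dividing by the free actions of $\bar L$. The map
$\widehat R^r/\bar L\to\widehat R^r/L'$ is a homology isomorphism by
Lemma~\ref{lem:rack} and transfer again.
\end{proof}

\section{Computing the stable homology}\label{s:value}

We first treat Hurwitz modules over the rack $b$ itself, on the disc and then on any
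surface. The general case follows by fixing the remaining points.

We keep the notation of \S\ref{s:rack}. Let $u$ be the word $\prod_{x\in b}x^N$. It
is central in the monoid $\pi_0\Hur^b$ and divisible by every letter, so inverting
it gives $U$. For $X=\Hur^{b,S}$, write $H_*(X)[u^{-1}]$ for the colimit along
$s_u$. This is a direct sum indexed by the set $\pi_0(X)[u^{-1}]$ of \emph{stable
components}, and we call each summand the homology of that stable component. Over
$\bar b$, we use the image of the word $u$.

\subsection{The disc}

\begin{proposition}\label{prop:disc}
The map $\Hur^b\to\Hur^{\bar b}$ induces a homology isomorphism from each stable
component to its image.
\end{proposition}

\begin{proof}
Let $X=\Hur^b$, and number the tethers in $X^{(p)}$ from the top down. Let
$\partial_j^+$ forget the $j$th tether, and let $\partial_j^-$ remove its endpoint
along it. By Lemma~\ref{lem:tether}, these operations commute for distinct tethers.
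So $\sum_j(-1)^{j-1}(\partial_j^+-\partial_j^-)$ makes $p\mapsto C_*(X^{(p)})$ a
double complex. Filter its total complex by the number of points. On the graded
pieces only the $\partial_j^+$ survive, so by Theorem~\ref{thm:arcs} each piece with
at least one point is acyclic. Hence the augmentation from the total complex to $k$
is a quasi-isomorphism. The map $s_u$, in a lane above $I_0$, commutes with the
faces and with the augmentation. The total complex therefore still has homology $k$
after inverting $u$.

Let $y_j$ be the label of the $j$th tether after all the other tethered points have
been removed. Let $\eta$ be the state left after removing all of them. By
\eqref{eq:tethered} and Lemma~\ref{lem:tether}, the coordinates
$(y_1,\dots,y_p;\eta)$ give an equivalence $X^{(p)}\simeq b^p\times X$. The face
$\partial_j^-$ omits $y_j$. The face $\partial_j^+$ also replaces $y_l$ by
$y_j\cdot y_l$ for $l>j$, and replaces $\eta$ by $s_{y_j}\eta$ up to homotopy. These
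are the formulas \eqref{eq:faces}. So filtering by $p$ gives
$E^1_{*,q}=C(H_q(X)[u^{-1}])$.

The group $U$ permutes the stable components simply transitively. Thus
$H_q(X)[u^{-1}]=k[U]\otimes\Omega_q$, where $\Omega_q$ is the homology of the
identity component. We obtain a spectral sequence
\[
 E^2_{p,q}=H_p(\widetilde R;\Omega_q)\Longrightarrow H_{p+q}(\mathrm{point}).
\]
It maps to the corresponding spectral sequence for $\bar b$. The map is an
isomorphism on $E^\infty$, and on the row $q=0$ by Lemma~\ref{lem:rack}. Zeeman's
comparison theorem \cite[Theorem XI.11.1]{ML} says that a map of first quadrant
spectral sequences of this form, with these two properties, is also an isomorphism
on the column $p=0$. This proves the claim for the identity component, and the
action of $U$ gives it for the others.
\end{proof}

\subsection{General surfaces}

\begin{proposition}\label{prop:surface}
Let $S$ be a finite Hurwitz module over $b$. Let $\bar S$ and $k$ be as in
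Definition~\ref{def:quotient}, with both $c$ and $c_1$ replaced by $b$. Then
$\Hur^{b,S}\to\Hur^{\bar b,\bar S}$ induces a homology isomorphism from each stable
component to its image.
\end{proposition}

\begin{proof}
Let $X=\Hur^{b,S}$ and $r=2g+f$. Choose disjoint arcs $J_1,\dots,J_r$ which cut
$\Sigma$ into a disc $D$. We take each to start on $I$ above $I_0$, and to end
either there or at a puncture. Call the upper side at the starting point $+$. We use
the spectral sequence of Lemma~\ref{lem:cut}, with $u$ inverted in the lane $I_0$.

\emph{The strata.} Let $\Theta_p$ be the finite set of states having exactly $p$
points, all on $J$, up to sliding along $J$. Call a tether \emph{inner} if it starts
in $I_0$ and its interior lies in $D$. Removing the points of $D$ along inner
tethers gives $X[p]\simeq\Hur^b\times\Theta_p$. So the stable components of $X[p]$
form the set $U\times\Theta_p$. These sets and the maps $\partial_j^\pm$ define a
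cubical complex $Y$. Explicitly,
\begin{equation}\label{eq:Yfaces}
 \partial_j^\pm(h,\theta)=(h\,\theta(a'),\ \theta-a'),
\end{equation}
where $a'$ is the inner tether reaching the $j$th point from the side $\pm$.

Let $\bar\Omega_q$ be the colimit of $H_q$ of the spaces of $\bar b$-colored
configurations in $D$, under adding points of every color.
Proposition~\ref{prop:disc} identifies $H_q$ of each stable component of $X[p]$ with
$\bar\Omega_q$. A face map adds a colored point near $\partial D$, so it acts as the
identity of $\bar\Omega_q$. Therefore
\[
 E^2_{p,q}=H_p(Y;\bar\Omega_q)\Longrightarrow H_{p+q}(X)[u^{-1}].
\]
In particular, the components of $Y$ are the stable components of $X$. The same
holds for $\bar S$, with a complex $\bar Y$ and the same coefficients. It remains to
show that each component of $Y$ maps by a homology isomorphism to a component of
$\bar Y$.

\emph{The complex $Y$ covers $R^r$.} Give each point on $J_l$ the tether which
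follows the $+$ side of $J_l$ from its start. These tethers lie above the inner
ones, so their labels are unchanged when the points of $D$ are removed. The labels
form a cube of $R^r$. Pushing a point labeled $x$ to the $-$ side changes no other
label. If it is pushed to the $+$ side, the new tethers of the later points on its
arc pass below it, so each of their labels $y$ becomes $x\tr^{-1}y$. By
\eqref{eq:faces}, the labels define a cubical map $Y\to R^r$.

In \eqref{eq:Yfaces}, let $a$ be the tether of the $j$th point along its arc. Then
$a'$ and $a$ form an arch, so $\theta\mapsto(\theta(a),\theta-a')$ is a bijection by
Lemma~\ref{lem:bijective}. A cube of $R^r$, with a given number of labels on each
arc, is determined by its $j$th label together with either one of its $j$th faces.
So each face map of $Y$ is a bijection between fibers of $Y\to R^r$. Thus
$Y\to R^r$ is a covering map, with fiber $U\times T_0$. In the same way, $\bar Y$
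covers $\bar R^r$, compatibly.

\emph{The stabilizers.} The monodromy action of $U^r$ on $U\times T_0$ commutes with
left multiplication by $U$, so it induces an action on $T_0$. Linked elements lie in
the same orbit, by our description of the components of $Y$. Fix a vertex $(h,t)$,
with image $(\bar h,\bar t)$. Let $L,\Lambda,L_t,\Lambda_t\subset U^r$ be the
stabilizers of $(h,t)$, $(\bar h,\bar t)$, $t$ and $\bar t$ respectively.

The index $[\Lambda_t:L_t]$ is the cardinality of the fiber of $T_0\to\bar T_0$ over
$\bar t$, so it is invertible in $k$. The subgroup $\Lambda$ is the kernel of the
action of $\Lambda_t$ on $\bar U\times\{\bar t\}$ by translations. It is therefore
normal in $\Lambda_t$, and $[\Lambda:\Lambda\cap L_t]$ divides $[\Lambda_t:L_t]$.
The group $\Lambda\cap L_t$ acts on $U\times\{t\}$ by right translations by elements
of $K$, with kernel $L$. So $[\Lambda\cap L_t:L]$ divides $|K|$. Hence $[\Lambda:L]$
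is invertible in $k$. Corollary~\ref{cor:covers} now applies, with $L'$ the image of
$\Lambda$ in $\bar U^r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:value}}\label{ss:value-proof}

Let $b=c_1$ and $n'=n_2+\dots+n_\upsilon$, and let $A'$ be the base configuration of
$n'$ points. Consider the states whose points not labeled in $b$ are exactly those
of $A'$. They form a Hurwitz module $S'$ over $b$ on the surface $\Sigma-A'$, with
$T_0'=(c-b)^{n'}\times T_0$. In the same way, $\bar S$ gives a module $\bar S'$ over
$\bar b$.

Each fiber of $T_0'\to\bar T_0'$ is a product of $G^b_c$-orbits and a fiber of
$T_0\to\bar T_0$, so its cardinality is invertible in $k$. We check that its elements
are linked. The move $xy\mapsto y(y\tr x)$ carries a letter $x\in b$ past a letter
$y\notin b$ without changing $y$, and it is bijective in $x$. So we can bring any
word in $b$ to any position, and later return it to the left. Placed next to $t$,
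such words realize the relations generating linkedness on $T_0$. A letter $x$ placed
just after $y$ changes $y$ to $x\tr y$, by the move $yx\mapsto x(x\tr y)$. Hence
Proposition~\ref{prop:surface} applies to $S'\to\bar S'$.

A fiber $F$ of $Z\to Z^\flat$ above $A'$ is a component of $\Hur^{b,S'}$. Its image
$\bar F$ is a fiber of $\bar Z\to\bar Z^\flat$. A state has the same arches for $S'$
as for $S$, so $F$ is transitive by Lemma~\ref{lem:transitive}(2). It follows that
$\bar F$ is transitive too. Apply Theorem~\ref{thm:general} to the transitive
components of $S'$ and of $\bar S'$. It shows that in degrees at most $i$, the
spaces $F$ and $\bar F$ have the homology of their stable components. By
Proposition~\ref{prop:surface}, $H_q(F;k)\to H_q(\bar F;k)$ is an isomorphism for
$q\leq i$. The theorem follows by comparing the Serre spectral sequences of $Z$ and
$\bar Z\times_{\bar Z^\flat}Z^\flat$ over $Z^\flat$. \qed

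\subsection{Proof of Corollary~\ref{cor:value}}\label{ss:cor-proof}

The first assertion is immediate from Theorem~\ref{thm:value}. In case (1), both
$Z^\flat$ and $\bar Z^\flat$ are points. In case (2), $\bar c$ is a trivial rack, and
$\bar Z^\flat$ is the colored configuration space $\Conf_{n_2,\dots,n_\upsilon}$.
Since $Z$ is connected, it suffices to show that the colored braid group fixes each
component of the fiber of $Z\to\bar Z^\flat$.

Let $b=c_1$. In forming $u$, replace $N$ by a multiple such that every $x^N$ with
$x\in b$ acts trivially on $c$. Consider the monoid of words in $c$, modulo the half
twists which involve a letter of $b$. The word $u$ is central in it. Let
$\mathcal P$ be the monoid obtained by inverting $u$. Two words which are equal in
$\mathcal P$ lie in the same stable component of the fiber. If they belong to $Z$,
they lie in the same component of the fiber, by Theorem~\ref{thm:general} in degree
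zero.

For $j\geq2$, choose $y\in c_j$. Since $G^b_c=G^c_c$, there is $h\in U$ such that
$h^{-1}zh=y\tr z$ in $\mathcal P$ for every $z\in c$. The element $e_j:=yh^{-1}$
commutes with $U$, because $xyh^{-1}=y(y\tr x)h^{-1}=yh^{-1}x$ for $x\in b$.
Conjugation by $U$ is transitive on $c_j$. So every letter of $c_j$ has the form
$e_jh$, where $h\in U$ acts on $c$ as that letter does. A half twist of two such
letters is
\[
 (e_jh,\ e_lh')\longmapsto(e_lh',\ e_j\,h'^{-1}hh').
\]
It transposes $e_j$ and $e_l$, and preserves the product of the factors in $U$. A
braid which preserves colors therefore does not change the class of a word in
$\mathcal P$. \qed

\section{A counterexample}\label{s:counterexample}

We finish by proving Proposition~\ref{prop:counterexample}. In the example, $Z^\flat$
carries a square root which does not exist on $\bar Z^\flat$.

\subsection{Proof of Proposition~\ref{prop:counterexample}}

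In $\mathrm{SL}_2(\mathbb F_3)$, let $c_1$ be a conjugacy class of four elements of
order $3$, and let $c_2$ be the conjugacy class of the six elements of order $4$. Let
$c_3=\{e\}$. Define
\[
 x\tr y=x^{-1}yx\ \ \text{for }x,y\in c_1\cup c_2,\qquad
 x\tr e=e\ \ \text{for all }x,\qquad
 e\tr y=\begin{cases}y&\text{if }y\in c_1,\\-y&\text{if }y\in c_2.\end{cases}
\]
Since $-1$ is central, every map $x\tr(-)$ is an automorphism, so $c$ is a rack. The
class $c_1$ generates $\mathrm{SL}_2(\mathbb F_3)$. Hence the $c_j$ are the components
of $c$, the quotient $c/c_1$ is the trivial rack with three elements, and
$\bar Z=\Conf_{n_1,2,1}(\mathbb C)$. A word containing all of $c_1$, a letter of
$c_2$, and $e$ generates $c$. So $\CHur^c_{n_1,2,1}$ is nonempty for $n_1\geq4$.

Let $z_1,z_2$ be the points of the second color, and let $z_3$ be the point of the
third. Define functions on $\bar Z$ by
\[
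 p=z_1+z_2-2z_3,\qquad q=(z_1-z_3)(z_2-z_3).
\]
For a word in $c$, let $\Pi\in\mathrm{SL}_2(\mathbb F_3)$ be the product of its
letters other than $e$. A half twist negates $\Pi$ when $e$ passes above a letter of
$c_2$, and otherwise preserves it. So a loop in $\bar Z$ multiplies $\Pi$ by
$(-1)^\ell$, where $\ell$ is the winding number of $q$. In particular, $\ell$ is even
on $\pi_1Z$. Hence $Z\to\bar Z$ factors through the connected double cover $Z'$ of
$\bar Z$ defined by $s^2=q$.

On $Z'$ we have $(p-2s)(p+2s)=(z_1-z_2)^2\neq0$. So $\phi=(p-2s)/(p+2s)$ is a map
$Z'\to\mathbb C^\times$, and it defines a class in $H^1(Z';\QQ)$. The deck
transformation inverts $\phi$, so it negates this class. Let $z_1$ and $z_2$ make a
full turn about each other in a small disc far from the other points. One of
$p\pm2s$ stays near the nonzero, nearly constant value $2p$, while their product
winds twice around zero. So the class of $\phi$ is nonzero, and it does not come from
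$\bar Z$. Finite covers induce injections on rational cohomology, so
\[
 \dim H^1(Z;\QQ)\geq\dim H^1(Z';\QQ)>\dim H^1(\bar Z;\QQ).
\]
This proves the proposition. \qed

\begin{remark}
The example also locates a step of \cite{LL25b} which fails. Let $H$ and $\bar H$ be
the monoids of components of $\Hur^c$ and $\Hur^{c/c_1}$, with $c_1$ inverted. The
argument in \cite[\S8.2]{LL25b} uses that
$\operatorname{Bar}(H,H,H)\to\operatorname{Bar}(H,H,\bar H)$ is a Kan fibration.
Filling an outer $2$-horn would then show that $ey=ey'$ and $\bar y=\bar y'$ imply
$y=y'$. For $y\in c_2$ and $y'=-y$, we have $ey\sim ye\sim ey'$ and
$\bar y=\bar y'$, but $\Pi$ distinguishes $y$ from $y'$ in $H$.
\end{remark}

\begin{thebibliography}{LL25b}

\bibitem[BM]{BM} A. Bianchi and J. Miller, \emph{Polynomial stability of the homology
of Hurwitz spaces}, arXiv:2303.11194.

\bibitem[Dam]{Dam} C. Damiolini, \emph{The braid group and the arc complex}, Master's
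thesis, Universiteit Leiden, 2013.

\bibitem[EG]{EG} P. Etingof and M. Gra\~na, \emph{On rack cohomology}, J. Pure Appl.
Algebra \textbf{177} (2003), 49--59.

\bibitem[EL]{EL} J. Ellenberg and A. Landesman, \emph{Homological stability for
generalized Hurwitz spaces and Selmer groups in quadratic twist families over function
fields}, preprint, 2023.

\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological
stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields},
Ann. of Math. \textbf{183} (2016), 729--786.

\bibitem[FRS]{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{The rack space}, Trans.
Amer. Math. Soc. \textbf{359} (2007), 701--740.

\bibitem[FV]{FV} M. Fried and H. V\"olklein, \emph{The inverse Galois problem and
rational points on moduli spaces}, Math. Ann. \textbf{290} (1991), 771--800.

\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, \emph{Tethers and homology stability for
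surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1871--1916.

\bibitem[HW]{HW} A. Hatcher and N. Wahl, \emph{Stabilization for mapping class groups
of 3-manifolds}, Duke Math. J. \textbf{155} (2010), 205--269.

\bibitem[LL24]{LL24} A. Landesman and I. Levy, \emph{The Cohen--Lenstra moments over
function fields via the stable homology of non-splitting Hurwitz spaces},
arXiv:2410.22210.

\bibitem[LL25a]{LL25a} A. Landesman and I. Levy, \emph{Homological stability for
Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LL25b]{LL25b} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz
modules and applications}, arXiv:2510.02068.

\bibitem[Ma]{Ma} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary
terms of Cohen--Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$},
arXiv:2611.23721.

\bibitem[ML]{ML} S. Mac Lane, \emph{Homology}, Springer, 1963.

\bibitem[Rob]{Rob} D. Robinson, \emph{A course in the theory of groups}, second
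edition, Springer, 1996.

\bibitem[RW]{RW} O. Randal-Williams, \emph{Homology of Hurwitz spaces and the
Cohen--Lenstra heuristic for function fields (after Ellenberg, Venkatesh, and
Westerland)}, S\'eminaire Bourbaki, arXiv:1906.07447.

\end{thebibliography}

\end{document}
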